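\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ocn}{\odot_{\mathfrak R}}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Discr}{{\operatorname{\mathsf{Discr--}}}}
\newcommand{\coh}{{\operatorname{\mathsf{coh--}}}}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\fl}{\mathsf{flat}}
\newcommand{\sop}{\mathsf{op}}
\newcommand{\Dctr}{\mathsf D^{\mathsf{bctr}}}
\newcommand{\Dco}{\mathsf D^{\mathsf{bco}}}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\R}{\mathfrak R}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fF}{\mathfrak F}
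\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Compact generation and periodicity for contramodules]
{Compact generation and periodicity for contramodules beyond
countable bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Positselski and \v S\v tov\'\i\v cek showed that, for a topologically
right coherent ring $\R$ with a countable base of neighborhoods of zero,
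the contraderived category of left $\R$-contramodules is compactly
generated by the duals of the bounded complexes of coherent discrete
right modules.
 We find the exact range of this theorem among topologically right
coherent rings.
 It holds if and only if $\R$ has a base of open right ideals, closed
under finite sums and intersections, in which every member is contained
in only finitely many others.
 For all rings with such a base, coherent or not, we prove the flat and
projective periodicity theorem; this is new already for countable bases.
 We also construct a commutative topologically Noetherian ring with
a base of cardinality~$\aleph_1$ whose contraderived category has no
nonzero compact objects.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

 By results of J\o rgensen~\cite{Jor} and Neeman~\cite{Neem},
the homotopy category of projective left modules over a right coherent
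ring is compactly generated, and its compact objects are dual to
the bounded complexes of finitely presented right modules.
 Neeman also proved, for an arbitrary ring, that a complex of flat
modules is right orthogonal to all complexes of projectives exactly when
it is acyclic with flat modules of cocycles~\cite[Theorem~8.6]{Neem}.
 This strengthens a theorem of Benson and Goodearl~\cite{BG} and is
known as \emph{flat and projective periodicity}.

 Now let $\R$ be a complete, separated topological ring whose open right
ideals form a base of neighborhoods of zero.
 The homotopy category of projective left $\R$-contramodules is
equivalent to the Becker contraderived category $\Dctr(\R\Contra)$.
 Positselski and \v S\v tov\'\i\v cek~\cite{PS} extended both theorems
to this setting under two hypotheses: $\R$ is \emph{topologically right
coherent}, and it has a \emph{countable} base of neighborhoods of zero.
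 Their main result~\cite[Theorems~8.2 and~11.2]{PS} provides a fully
faithful triangulated functor
$$
 \Xi\colon\Db(\coh\R)^\sop\rarrow\Dctr(\R\Contra)
$$
whose image is a set of compact generators.
 The functor is characterized by the formula
\begin{equation} \label{duality-formula}
 \Hom_{\Dctr(\R\Contra)}(\Xi(\N^\bu),\fP^\bu)\simeq
 H^0(\N^\bu\ocn\fP^\bu)
\end{equation}
for complexes of projective contramodules~$\fP^\bu$.
 They deduce periodicity from compact generation, so it depends on both
hypotheses too~\cite[Theorem~11.3]{PS}.
 Without coherence, periodicity had been proved by Positselski for rings
with a countable base of open \emph{two-sided}
ideals~\cite[Proposition~12.1]{Pflcc}, \cite[Theorems~5.1 and~6.1]{Pbc}.

 The aim of this paper is to find out how far these hypotheses are
needed.
 By a \emph{cofinite lattice base} of $\R$ we mean a base of
neighborhoods of zero consisting of open right ideals, closed under
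finite sums and intersections, in which every member is contained in
only finitely many others.
 A ring with a countable base has one, namely a descending chain.
 So do all pseudocompact rings and, over any algebra $A$ over a field,
the power series rings in arbitrarily many variables and the completed
group rings $A[[G]]$ of arbitrary profinite groups.

 Our main result, Theorem~\ref{main-theorem}, says that
\emph{for a topologically right coherent ring\/~$\R$, a functor\/ $\Xi$
with the above properties exists if and only if\/ $\R$ has a cofinite
lattice base}.
 Thus the theorem of~\cite{PS} extends to this class of rings and to no
other topologically right coherent ring.

 For periodicity, coherence turns out to be unnecessary.
 Theorem~\ref{periodicity-theorem} says that \emph{over any ring with
a cofinite lattice base, a complex of flat contramodules is
contraacyclic if and only if it is acyclic with flat contramodules of
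cocycles}.
 Hence
$$
 \Hot(\R\Contra_\proj)\simeq\mathsf D(\R\Contra_\fl)\simeq
 \Dctr(\R\Contra).
$$
 This contains the flat and projective periodicity theorems
of~\cite{PS} and of~\cite{Pflcc,Pbc}, and it covers every ring with
a countable base of open right ideals.

 Our criterion concerns generation by the particular objects
in~\eqref{duality-formula}.
 One could still hope that the contraderived category of a topologically
coherent ring always has \emph{some} set of compact generators.
 This is false: Theorem~\ref{no-compacts-theorem} gives a commutative
ring with a base of cardinality~$\aleph_1$ and Noetherian discrete
quotients for which the only compact object is zero.
 Periodicity can also fail for a topologically coherent ring with a base
of cardinality~$\aleph_1$ (Example~\ref{periodicity-counterex}).

 We finish with a word on the proofs.
 We regard flat contramodules as exact functors on a small abelian
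category of discrete modules, that is, as fp-injective objects of
a locally coherent category.
 For coherent $\R$ one can use the conjugate category of
Roos~\cite{Roo}.
 A cofinite lattice base makes the forgetful functor fp-projective, and
then theorems of \v S\v tov\'\i\v cek~\cite{Sto} and of
Bazzoni, Hrbek, and Positselski~\cite{BHP} become applicable.
 Two further arguments are needed.
 In the absence of coherence, we replace the compact generators by
complexes of free contramodules built one open ideal at a time
(Section~\ref{periodicity-secn}).
 To prove that the lattice condition is necessary, we combine silly
truncations with the filter products used by \v Saroch and
\v S\v tov\'\i\v cek~\cite[Section~2]{SS} in the theory of cotorsion
pairs (Section~\ref{Phi-secn}).

\section{Preliminaries on Contramodules and Left Exact Functors}
\label{prelim-secn}

 All topological rings are complete and separated, with a base of
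neighborhoods of zero formed by open right ideals.
 We use the notation and the basic facts of~\cite[Section~4]{PS}.
 Thus $\Discr\R$ is the category of discrete right $\R$-modules, and
$\R\Contra$ is that of left $\R$-contramodules.
 The free contramodule $\R[[X]]=\varprojlim_\fI(\R/\fI)[X]$ consists of
the zero-convergent $X$-indexed families in~$\R$; the projective
contramodules are the direct summands of free ones.
 The contratensor product $\N\ocn\fP$ preserves colimits in each
argument, and $\N\ocn\R[[X]]=\N^{(X)}$.
 A contramodule $\fF$ is \emph{flat} if ${-}\ocn\fF$ is exact on
$\Discr\R$.
 The natural map
$$
 \lambda_\fP\colon\fP\rarrow
 \varprojlim\nolimits_\fI\,(\R/\fI)\ocn\fP
$$
is bijective when $\fP$ is projective.

 A complex of contramodules is \emph{contraacyclic} if all morphisms to
it from complexes of projectives are homotopic to zero, and
$\Dctr(\R\Contra)$ is the quotient of the homotopy category
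$\Hot(\R\Contra)$ by such complexes.
 Every complex receives a morphism with a contraacyclic cone from
a complex of projectives~\cite[Corollary~7.4]{PS4}.
 Accordingly, we identify $\Dctr(\R\Contra)$ with
$\Hot(\R\Contra_\proj)$; coproducts in the latter category are termwise.

 The ring $\R$ is \emph{topologically right coherent} if $\Discr\R$ is
locally coherent.
 Then $\coh\R$ denotes the abelian category of its finitely presentable
objects, and the open right ideals $\fI$ with $\R/\fI\in\coh\R$ form
a base~\cite[Proposition~7.1]{PS}.

 Let $\sA$ be an essentially small abelian category, and let
$\sG=\Lex(\sA)$ be the category of left exact additive functors
$\sA\rarrow\Ab$.
 An object $E\in\sG$ is \emph{fp-injective} if $\Ext^1_\sG(S,E)=0$ for
all finitely presentable~$S$.
 An object $P$ is \emph{fp-projective} if $\Ext^1_\sG(P,E)=0$ for all
fp-injective~$E$.
 We will use the following standard facts; see~\cite[Section~2]{Roo},
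\cite[Chapter~11]{Kbook}, and~\cite[Sections~1--2]{BHP}.
\begin{itemize}
\item The category $\sG$ is a locally coherent Grothendieck category.
 The functor $N\mapsto h_N=\Hom_\sA(N,{-})$ is an exact
anti-equivalence of $\sA$ with the finitely presentable objects of
$\sG$, and $\Hom_\sG(h_N,E)=E(N)$.
 Kernels, coproducts, and directed colimits are computed objectwise.
 Objectwise exact sequences are exact.
\item The fp-injective objects are precisely the exact functors.
 So a short exact sequence in $\sG$ whose leftmost term is an exact
functor is objectwise exact.
\item The fp-projective objects are closed under direct summands,
coproducts, and transfinite extensions.
 Every object embeds into an fp-injective one with an fp-projective
cokernel.
\end{itemize}
 If two terms of an objectwise short exact sequence of additive functors
are exact functors, then so is the third.
 In an objectwise acyclic complex of exact functors, the functors of
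cocycles are exact, since they are left exact as kernels and right exact
as cokernels.

\begin{thm}[{\cite[Theorem~0.14(b)]{BHP}}] \label{BHP-theorem}
 In a locally finitely presentable abelian category, let $P^\bu$ be
a complex of fp-projective objects, and let $E^\bu$ be an acyclic
complex whose terms and objects of cocycles are fp-injective.
 Then every morphism $P^\bu\rarrow E^\bu$ is homotopic to zero.
\end{thm}

 A complex in $\sG$ is \emph{coacyclic} if all morphisms from it to
complexes of injectives are homotopic to zero, and $\Dco(\sG)$ is
the quotient of $\Hot(\sG)$ by such complexes.
 Bounded below acyclic complexes are coacyclic, by the usual inductive
construction of a homotopy.
 Coacyclic complexes are closed under coproducts, so the quotient
functor preserves coproducts~\cite[Lemma~1.5]{BN}.
 Every complex has a morphism with a coacyclic cone to a complex of
injectives~\cite[Corollary~9.5]{PS4}.

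\begin{thm}[{\cite[Corollary~6.13]{Sto}; see also
\cite[Theorem~8.19]{PS5}}] \label{stovicek-theorem}
 The category\/ $\Dco(\sG)$ is compactly generated.
 The functor $h\colon\Db(\sA)^\sop\rarrow\Dco(\sG)$ is fully faithful,
and its essential image is the subcategory of compact objects.
\end{thm}

 The next lemma is essentially known
(cf.~\cite[Section~6]{Sto}); we derive it from these two theorems.

\begin{lem} \label{coderived-hom-lemma}
 Let $E^\bu$ be a complex of exact functors.  Then \par
\textup{(a)} $E^\bu$ is coacyclic if and only if it is objectwise
acyclic; \par
\textup{(b)} for every complex of fp-projective objects $P^\bu$, the map
$$
 \Hom_{\Hot(\sG)}(P^\bu,E^\bu)\rarrow\Hom_{\Dco(\sG)}(P^\bu,E^\bu)
$$
is bijective.
\end{lem}

\begin{proof}
 If $E^\bu$ is a complex of injectives, (b) holds by the definition of
coacyclicity.

 Next let $P^\bu$ be a bounded complex of finitely presentable objects.
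 If $E^\bu$ is bounded below, choose a bounded below injective resolution
$E^\bu\rarrow J^\bu$.
 Its cone is coacyclic.
 By induction on the degree, the cocycles of the cone are exact functors
and the cone is objectwise acyclic.
 So replacing $E^\bu$ by $J^\bu$ changes neither side in~(b).
 An arbitrary $E^\bu$ is the homotopy colimit of its silly truncations
$\sigma_{\ge-n}E^\bu$, and both sides in~(b) preserve coproducts in
$E^\bu$ (the right-hand side by Theorem~\ref{stovicek-theorem}).
 This proves~(b) for such~$P^\bu$.

 In particular, $\Hom_{\Dco(\sG)}(h_N,E^\bu[n])=H^n(E^\bu(N))$, so (a)
follows from Theorem~\ref{stovicek-theorem}.
 For the general case of~(b), choose $E^\bu\rarrow J^\bu$ with
a coacyclic cone and $J^\bu$ a complex of injectives.
 By~(a), Theorem~\ref{BHP-theorem} applies to the cone, and we may again
replace $E^\bu$ by~$J^\bu$.
\end{proof}

 We will use two choices of~$\sA$.
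 The first is the category $\sA_0$ of all submodules of finitely
generated discrete right $\R$-modules.
 It is closed under submodules, quotients, and finite direct sums, so it
is abelian for every~$\R$.
 The second is $\coh\R$, when $\R$ is topologically right coherent.

 In both cases, let $U\in\Lex(\sA)$ be the forgetful functor.
 For an open right ideal $\fI$ with $\R/\fI\in\sA$, the object
$U_\fI=h_{\R/\fI}$ is the subfunctor of $U$ formed by the elements
annihilated by~$\fI$.
 We have $U_\fI\subset U_\fJ$ if and only if $\fJ\subset\fI$.
 The exact sequence $0\to\R/(\fI\cap\fJ)\to\R/\fI\oplus\R/\fJ\to
\R/(\fI+\fJ)\to0$ gives equalities of subobjects
\begin{equation} \label{lattice-formulas}
 U_\fI+U_\fJ=U_{\fI\cap\fJ},\qquad U_\fI\cap U_\fJ=U_{\fI+\fJ}
\end{equation}
in $\Lex(\sA)$.
 Since $U$ is the directed union of the $U_\fI$,
$$
 \Gamma(E):=\Hom_{\Lex(\sA)}(U,E)=\varprojlim\nolimits_\fI E(\R/\fI).
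$$

 For a contramodule $\fP$, let $T\fP$ be the restriction of
${-}\ocn\fP$ to~$\sA$.
 So $T(\R[[X]])=U^{(X)}$.
 If $\fP$ is projective and $\fF$ is a flat contramodule with bijective
$\lambda_\fF$, then
\begin{equation} \label{T-fully-faithful}
 T\colon\Hom^\R(\fP,\fF)\overset\simeq\rarrow
 \Hom_{\Lex(\sA)}(T\fP,T\fF).
\end{equation}
 Indeed, for $\fP=\R$ this map is $\lambda_\fF$, and both sides take
coproducts in $\fP$ to products.
 Thus $T$ identifies $\R\Contra_\proj$ with the category $\Add(U)$ of
direct summands of the objects~$U^{(X)}$.

\section{Cofinite Lattice Bases}

 A \emph{lattice base} of $\R$ is a base of neighborhoods of zero $B$
that consists of open right ideals and contains $\fI+\fJ$ and
$\fI\cap\fJ$ whenever it contains $\fI$ and~$\fJ$.
 It is \emph{cofinite} if the set $\{\fJ\in B\mid\fJ\supset\fI\}$ is
finite for every $\fI\in B$.

 The following lemma is a variant of the Hill
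lemma~\cite[Chapter~7]{GT}.
 Given a family of right ideals $(\fI_\alpha)$ and a finite set of
indices $F$, we write $\fI_F=\bigcap_{\alpha\in F}\fI_\alpha$, with
$\fI_\varnothing=\R$.

\begin{lem} \label{hill-lemma}
 For any topological ring\/ $\R$, the following conditions are
equivalent:
\begin{enumerate}
\item $\R$ has a cofinite lattice base;
\item $\R$ has a lattice base $B$ such that\/
$\{\fJ\in B\mid\fJ\supset\fI\}$ satisfies the descending chain
condition for every\/ $\fI\in B$;
\item there is an ordinal-indexed family of open right ideals
$(\fI_\alpha)_{\alpha<\mu}$ such that the ideals\/ $\fI_F$ form a base
and, for each~$\alpha$, the set\/
$\{\fI_\alpha+\fI_F\mid F\subset\alpha\text{ finite}\}$ has a least
element.
\end{enumerate}
\end{lem}

\begin{proof}
 The implication (1)~$\Longrightarrow$~(2) is trivial.
 For (2)~$\Longrightarrow$~(3), well-order $B$ in any way and note that
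the set in~(3) is downwards directed.

 (3)~$\Longrightarrow$~(1)
 Let the least element be attained at $F_\alpha\subset\alpha$.
 Call a finite set $F\subset\mu$ \emph{closed} if $F_\alpha\subset F$ for
all $\alpha\in F$.
 Unions and intersections of two closed sets are closed.
 By induction, every $\alpha$ belongs to a closed set.
 So the ideals $\fI_F$ with $F$ closed form a base $B$ closed under
intersections.
 We claim that
\begin{equation} \label{hill-formula}
 \fI_F+\fI_G=\fI_{F\cap G}\qquad\text{for closed $F$ and $G$}.
\end{equation}
 This will show that $B$ is a lattice base.
 It is cofinite, since $\fI_G\supset\fI_F$ then implies
$\fI_G=\fI_{F\cap G}$.

 We use induction on $|F\cup G|$, the empty case being trivial.
 Let $\alpha=\max(F\cup G)$, say $\alpha\in F$.
 The sets $F'=F\setminus\{\alpha\}$ and $G'=G\setminus\{\alpha\}$ are
closed, and
$\fI_{F'}\subset\fI_{F_\alpha}\subset\fI_\alpha+\fI_{F'\cup G'}$.
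 By the modular law, $\fI_{F'}=\fI_F+\fI_{F'\cup G'}$.
 Hence the induction hypothesis gives
$$
 \fI_{F'\cap G'}=\fI_{F'}+\fI_{G'}=\fI_F+\fI_{G'}.
$$
 If $\alpha\notin G$, this is~\eqref{hill-formula}.
 If $\alpha\in G$, intersect with $\fI_\alpha\supset\fI_F$ and use
the modular law again.
\end{proof}

\begin{ex} \label{lattice-base-examples}
 (a) A ring with a countable base has a base of the form
$\fI_0\supset\fI_1\supset\dotsb$, which is a cofinite lattice base.

 (b) If all the discrete modules $\R/\fI$ are Artinian, then the set of
all open right ideals satisfies condition~(2).
 This covers all pseudocompact rings.

 (c) Let $A$ be an algebra and $C$ a coalgebra over a field~$k$.
 Topologize the convolution algebra $\R=\Hom_k(C,A)$ by the annihilators
$D^\perp$ of the finite-dimensional subcoalgebras $D\subset C$.
 Since $D_1^\perp+D_2^\perp=(D_1\cap D_2)^\perp$ and
$D_1^\perp\cap D_2^\perp=(D_1+D_2)^\perp$, condition~(2) holds.
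 If $A$ is right Noetherian, then so are the rings
$\R/D^\perp=D^*\otimes_kA$, and $\R$ is topologically right coherent.
 Power series rings over $A$ in any set of variables, and the rings
$A[[G]]$ for profinite groups $G$, are of this form.
 In general they fall under neither~(a) nor~(b).
\end{ex}

\section{Flat Contramodules as Exact Functors}

 In this section and the next one, $\R$ is a topological ring with
a cofinite lattice base~$B$.
 Unless stated otherwise, we work in $\Lex(\sA_0)$.
 For $Y\subset B$, put $U_Y=\sum_{\fI\in Y}U_\fI\subset U$.

\begin{lem} \label{filtration-lemma}
 For any subset $Y\subset B$, \par
\textup{(a)} the object $U_F\cap U_Y$ is finitely presentable for every
finite $F\subset B$; \par
\textup{(b)} the object $U/U_Y$ is fp-projective.
\end{lem}

\begin{proof}
 Part~(a): we may assume that $F$ and $Y$ are nonempty.
 By~\eqref{lattice-formulas}, $U_F=U_\fI$ for some $\fI\in B$, and $U_Y$
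is a directed union of objects $U_\fJ$ with $\fJ\in B$.
 So $U_F\cap U_Y$ is the directed union of the objects $U_{\fI+\fJ}$.
 By cofiniteness there are only finitely many of them, so the union is
one of them.

 Part~(b): well-order $B$ and add the subobjects $U_\fI$ to $U_Y$ one at
a time.
 By~(a), this exhibits $U/U_Y$ as a transfinite extension of finitely
presentable objects.
\end{proof}

 Call a functor $E\colon\sA\rarrow\Ab$ \emph{finitary} if, for every
$\N\in\sA$, the group $E(\N)$ is the colimit of the groups $E(\N')$ over
the finitely generated submodules $\N'\subset\N$.
 The functors $T\fP$ are finitary, and so are kernels of morphisms of
finitary functors.
 On $\coh\R$ every functor is finitary.

\begin{cor} \label{U-projective-cor}
 Let\/ $\sA=\sA_0$, or let\/ $\R$ be topologically right coherent and\/
$\sA=\coh\R$.  Then \par
\textup{(a)} $\Gamma$ takes objectwise surjective morphisms of exact
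functors to surjections, and $U$ is fp-projective in\/ $\Lex(\sA)$; \par
\textup{(b)} every finitary exact functor $E$ admits an objectwise
surjective morphism $U^{(X)}\rarrow E$.
\end{cor}

\begin{proof}
 Let $\sA=\sA_0$.
 Then $U$ is fp-projective by Lemma~\ref{filtration-lemma}(b).
 This gives~(a), as the kernel of an objectwise surjective morphism of
exact functors is exact.
 By the same lemma, $\Gamma(E)\rarrow E(\R/\fI)$ is surjective for
$\fI\in B$ and exact~$E$.
 If $E$ is also finitary, then every element of $E(\N)$ comes from
$E(\R/\fI)^n$ via some morphism $(\R/\fI)^n\rarrow\N$ with $\fI\in B$.
 Hence $U^{(\Gamma(E))}\rarrow E$ is objectwise surjective.

 Let $\sA=\coh\R$.
 Every additive functor on $\sA$ extends uniquely to a functor on
$\Discr\R$ preserving directed colimits, and hence to a finitary functor
on~$\sA_0$.
 This operation preserves objectwise surjections and does not
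change~$\Gamma$.
 It also preserves exactness, since every short exact sequence in
$\Discr\R$ is a directed colimit of short exact sequences in $\coh\R$.
 So (b) and the first assertion of~(a) follow from the previous case.
 Finally, an extension of $U$ by an exact functor is objectwise exact
with an exact middle term, so it splits by the first assertion of~(a).
\end{proof}

 For countable bases, parts (a) and~(b) of the next proposition go back
to~\cite[Section~6]{PR}, and part~(c) is~\cite[Proposition~9.4]{PS}.

\begin{prop} \label{flat-contramodules-prop}
\textup{(a)} The map $\lambda_\fF$ is bijective for every flat
contramodule\/~$\fF$. \par
\textup{(b)} A short exact sequence of contramodules\/
$0\to\fH\to\fG\to\fF\to0$ with\/ $\fF$ flat remains exact after
applying\/ $\N\ocn{-}$, for every discrete module\/~$\N$.
 Consequently, $\fH$ is flat if and only if\/ $\fG$ is. \par
\textup{(c)} A complex of flat contramodules\/ $\fF^\bu$ is acyclic with
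flat contramodules of cocycles if and only if\/ $\N\ocn\fF^\bu$ is
acyclic for every discrete module\/~$\N$.
\end{prop}

\begin{proof}
 Every short exact sequence in $\Discr\R$ is a directed union of short
exact sequences in~$\sA_0$.
 So it suffices to consider modules from $\sA_0$ throughout, including
in the definition of flatness.

 Part~(a): choose a free presentation $\fP_1\to\fP_0\to\fF\to0$.
 The functor $E=\ker(T\fP_0\to T\fF)$ is exact, and $T\fP_1\rarrow E$ is
objectwise surjective.
 By Corollary~\ref{U-projective-cor}(a), the sequence
$\Gamma T\fP_1\to\Gamma T\fP_0\to\Gamma T\fF\to0$ is exact.
 As $\lambda_{\fP_0}$ and $\lambda_{\fP_1}$ are bijective, so
is~$\lambda_\fF$.

 Part~(b): suppose first that $\fG$ is projective.
 The functor $E=\ker(T\fG\to T\fF)$ is exact and finitary, and
$\Gamma(E)=\fH$ by~(a).
 Applying Corollary~\ref{U-projective-cor}(b) twice, we get
an objectwise exact sequence $U^{(X_1)}\to U^{(X_0)}\to E\to0$.
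 By~\eqref{T-fully-faithful}, the morphisms
$U^{(X_1)}\to U^{(X_0)}\to T\fG$ come from morphisms of contramodules.
 By Corollary~\ref{U-projective-cor}(a), these form an exact sequence
$\R[[X_1]]\to\R[[X_0]]\to\fH\to0$.
 Hence $T\fH=E$, as required.
 A general sequence is a pushout of one with a projective middle term.
 The functor $\N\ocn{-}$ preserves pushouts, and a pushout of
an injective map of abelian groups is injective.

 Part~(c): the ``only if'' follows from~(b).
 If $T\fF^\bu$ is objectwise acyclic, then its functors of cocycles
$Z^n$ are exact.
 So $\fF^\bu=\Gamma T\fF^\bu$ is acyclic by
Corollary~\ref{U-projective-cor}(a).
 Its contramodules of cocycles $\fZ^n=\coker(\fF^{n-2}\to\fF^{n-1})$
satisfy $T\fZ^n=Z^n$, so they are flat.
\end{proof}

\section{Flat and Projective Periodicity without Coherence}
\label{periodicity-secn}

 Fix a complex of flat contramodules $\fF^\bu$, and put
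$E^\bu=T\fF^\bu$.
 We will show that every cocycle in $E^\bu(\N)$ comes from a complex of
free contramodules.
 Since $\fF^m$ is a quotient of a free contramodule, $E^m$ is
an objectwise quotient of some~$U^{(X)}$.
 So every morphism from a finitely presentable object to $E^m$ factors
through~$U^{(X)}$.

 A \emph{partially free} object is an object
$P=\bigoplus_{x\in X}U_{Y_x}$, given together with the set $X$ and
the subsets $Y_x\subset B$.
 We write $\overline P=U^{(X)}\supset P$.
 We call $P$ \emph{finite} if all the $Y_x$ are finite and almost all of
them are empty.
 Finite partially free objects are finitely presentable, and $U^{(X)}$
is the directed union of those with the index set~$X$.
 An \emph{enlargement} of $P$ is a partially free object obtained by
increasing $X$ and the sets~$Y_x$, together with the evident inclusion
of~$P$.
 For readability, we write morphisms between direct sums as if
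the objects had elements.

\begin{lem} \label{finite-factorization-lemma}
 Let $S^\bu$ be a bounded below complex of finitely presentable objects,
and let $S^m\subset\widetilde S^m$ be embeddings into finitely
presentable objects.
 Then every morphism $f\colon S^\bu\rarrow E^\bu$ factors as
$$
 S^\bu\overset v\rarrow V^\bu\overset g\rarrow E^\bu,
$$
where $V^\bu$ is a complex of finite partially free objects and each
$v^m$ extends to a morphism
$\tilde v^m\colon\widetilde S^m\rarrow V^m$.
\end{lem}

\begin{proof}
 Put $V^m=0$ for $m\ll0$, and suppose that everything has been
constructed in degrees less than~$m$.
 Let $C$ be the cokernel of
$$
 V^{m-2}\oplus S^{m-1}\rarrow V^{m-1}\oplus S^m,\qquad
 (a,s)\longmapsto(da+vs,\,-ds).
$$
 The morphism $(dg,f)\colon V^{m-1}\oplus S^m\rarrow E^m$ induces
a morphism $C\rarrow E^m$.
 As $C$ is finitely presentable, the latter factors as
$C\to U^{(X)}\to E^m$.
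 As $U^{(X)}$ is fp-injective, the composition $S^m\to C\to U^{(X)}$
extends to~$\widetilde S^m$.
 Choose a finite partially free $V^m\subset U^{(X)}$ containing
the images of $C$ and~$\widetilde S^m$.
 Define $d\colon V^{m-1}\rarrow V^m$ and $v^m$ as the compositions
through~$C$, and $g^m$ as the restriction of $U^{(X)}\rarrow E^m$.
 The equations $d^2=0$, \ $dv=vd$, \ $gd=dg$, and $gv=f$ hold by
construction.
\end{proof}

\begin{lem} \label{enlargement-lemma}
 Let $P^\bu$ be a complex of partially free objects
$P^m=\bigoplus_{x\in X^m}U_{Y_x}$, and let
$f\colon P^\bu\rarrow E^\bu$ be a morphism.
 Fix $n\in\mathbb Z$, \ $x\in X^n$, and\/ $\fI\in B$.
 Then $f$ extends to a complex $Q^\bu\supset P^\bu$ whose terms are
enlargements of the terms of $P^\bu$, with\/ $\fI$ belonging to
the enlarged set~$Y_x$.
\end{lem}

\begin{proof}
 We choose finite partially free subobjects
$\widetilde S^m\subset\overline{P^m}$ inductively.
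 Let $\widetilde S^m=0$ for $m<n$, and let $\widetilde S^n$ be $U_\fI$
placed in the coordinate~$x$.
 Given $\widetilde S^m$, the object $S^m=\widetilde S^m\cap P^m$ is
finitely presentable by Lemma~\ref{filtration-lemma}(a).
 So $d\colon S^m\rarrow\overline{P^{m+1}}$ extends to a morphism
$\tilde d$ defined on~$\widetilde S^m$.
 For $m\ge n$, choose $\widetilde S^{m+1}$ containing the image
of~$\tilde d$.
 Then $S^\bu$ is a subcomplex of~$P^\bu$.
 Apply Lemma~\ref{finite-factorization-lemma} to $f|_{S^\bu}$ to obtain
$V^\bu$, $v$, $\tilde v$, and~$g$.

 Let $W^\bu$ be the complex with
$$
 W^m=\widetilde S^m\oplus\widetilde S^{m+1}\oplus V^m,\qquad
 d(a,b,c)=(b,0,dc).
$$
 There are morphisms of complexes $j\colon S^\bu\rarrow W^\bu$, \
$s\mapsto(s,ds,vs)$, and $W^\bu\rarrow E^\bu$, \ $(a,b,c)\mapsto gc$.
 Their composition is $f|_{S^\bu}$.
 Hence $f$ extends to the pushout $Q^\bu=P^\bu\sqcup_{S^\bu}W^\bu$.

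 It remains to compute the terms of~$Q^\bu$.
 The automorphism $(a,b,c)\mapsto(a,\,b-\tilde da,\,c-\tilde va)$ of
$W^m$ turns $j^m$ into $s\mapsto(s,0,0)$.
 Since $S^m=P^m\cap\widetilde S^m$, we get an isomorphism
$$
 Q^m\simeq(P^m+\widetilde S^m)\oplus\widetilde S^{m+1}\oplus V^m
$$
compatible with the morphisms from $P^m$, where the sum in parentheses
is taken in~$\overline{P^m}$.
 This is an enlargement of $P^m$ of the required kind.
\end{proof}

\begin{prop} \label{cocycle-lifting-prop}
 For any\/ $\N\in\sA_0$ and any cocycle $z\in\N\ocn\fF^n$, there is
a morphism\/ $\fP^\bu\rarrow\fF^\bu$ from a complex of free
contramodules such that $z$ is the image of a cocycle in\/
$\N\ocn\fP^n$.
\end{prop}

\begin{proof}
 The cocycle is a morphism $h_\N[-n]\rarrow E^\bu$.
 By Lemma~\ref{finite-factorization-lemma}, it factors through
a morphism $P_0^\bu\rarrow E^\bu$ from a complex of partially free
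objects.
 Given $P_k^\bu\rarrow E^\bu$, well-order the set of all triples
$(m,x,\fI)$, where $x$ is an index of $P_k^m$ and $\fI\in B$.
 Apply Lemma~\ref{enlargement-lemma} to these triples in turn, taking
unions at limit steps; the union of a chain of enlargements is
an enlargement.
 We obtain an extension $P_{k+1}^\bu\rarrow E^\bu$ in which $P_{k+1}^m$
is an enlargement of~$\overline{P_k^m}$.

 The terms of the complex $P^\bu=\bigcup_{k<\omega}P_k^\bu$ have the form
$U^{(X^m)}$.
 By~\eqref{T-fully-faithful} and
Proposition~\ref{flat-contramodules-prop}(a), both $P^\bu$ and its
morphism to $E^\bu$ come from contramodules via~$T$.
\end{proof}

\begin{thm} \label{periodicity-theorem}
 Let\/ $\R$ be a topological ring with a cofinite lattice base; for
example, any topological ring with a countable base of open right ideals.
 In this setting: \par
\textup{(a)} A complex of flat left\/ $\R$-contramodules is
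contraacyclic if and only if it is acyclic with flat contramodules of
cocycles. \par
\textup{(b)} An acyclic complex of projective left\/ $\R$-contramodules
with flat contramodules of cocycles is contractible. \par
\textup{(c)} The flat contramodules form an exact subcategory of\/
$\R\Contra$, and the inclusions induce triangulated equivalences
$$
 \Hot(\R\Contra_\proj)\simeq\mathsf D(\R\Contra_\fl)\simeq
 \Dctr(\R\Contra).
$$
\end{thm}

\begin{proof}
 Part~(a): if $\fF^\bu$ is contraacyclic, then the morphisms in
Proposition~\ref{cocycle-lifting-prop} are homotopic to zero.
 So $\N\ocn\fF^\bu$ is acyclic for all $\N\in\sA_0$, hence for all
discrete~$\N$, and Proposition~\ref{flat-contramodules-prop}(c) applies.

 Conversely, let $\fF^\bu$ be acyclic with flat contramodules of
cocycles.
 Then $T\fF^\bu$ is an objectwise acyclic complex of exact functors.
 For a complex of projective contramodules $\fP^\bu$, the terms of
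$T\fP^\bu$ are fp-projective by Corollary~\ref{U-projective-cor}(a).
 By~\eqref{T-fully-faithful} and
Proposition~\ref{flat-contramodules-prop}(a),
$$
 \Hom^\R(\fP^\bu,\fF^\bu)\simeq\Hom_{\Lex(\sA_0)}(T\fP^\bu,T\fF^\bu),
$$
and this complex is acyclic by Theorem~\ref{BHP-theorem}.

 Part~(b): by~(a), the identity morphism of such a complex is homotopic
to zero.

 Part~(c): flat contramodules are closed under extensions by
Proposition~\ref{flat-contramodules-prop}(b).
 By~(a), the acyclic complexes in this exact category are
the contraacyclic complexes of flat contramodules.
 So they are right orthogonal to the complexes of projectives, and every
complex of flat contramodules receives a morphism with such a cone from
a complex of projectives.
 This gives the first equivalence, and the second follows
from~\cite[Corollary~7.4]{PS4}.
\end{proof}

\section{The Comparison Functor $\Phi$} \label{Phi-secn}

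 Now let $\R$ be any topologically right coherent topological ring, and
put $\sG=\Lex(\coh\R)$.
 The functor $T$ induces a triangulated functor
$$
 \Phi\colon\Hot(\R\Contra_\proj)\rarrow\Dco(\sG)
$$
preserving coproducts.
 By Lemma~\ref{coderived-hom-lemma}(b) and the Yoneda lemma, there is
a natural isomorphism
\begin{equation} \label{Phi-formula}
 \Hom_{\Dco(\sG)}(h_{\N^\bu},\Phi(\fP^\bu))\simeq
 H^0(\N^\bu\ocn\fP^\bu),\qquad\N^\bu\in\Db(\coh\R).
\end{equation}
 Recall that a triangulated subcategory closed under coproducts and
containing a set of compact generators is the whole
category~\cite[Theorem~2.1]{Neem0}.

\begin{prop} \label{sufficiency-prop}
 If\/ $\R$ has a cofinite lattice base, then $\Phi$ is an equivalence.
\end{prop}

\begin{proof}
 By Corollary~\ref{U-projective-cor}(a), the objects of $\Add(U)$ are
both fp-injective and fp-projective.
 So $\Phi$ is fully faithful by Lemma~\ref{coderived-hom-lemma}(b).

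 Conversely, let $W$ be fp-injective and fp-projective.
 Corollary~\ref{U-projective-cor}(b) gives an objectwise surjection
$U^{(X)}\rarrow W$.
 Its kernel is an exact functor, so it splits, and $W\in\Add(U)$.

 Let $\N\in\coh\R$.
 Iterating embeddings into fp-injective objects with fp-projective
cokernels, we get an exact sequence $0\to h_\N\to W^0\to W^1\to\dotsb$
with all $W^i$ fp-injective and fp-projective.
 Thus $h_\N\simeq W^\bu$ lies in the essential image of~$\Phi$.
 This image is triangulated and closed under coproducts, so it is all of
$\Dco(\sG)$ by Theorem~\ref{stovicek-theorem}.
\end{proof}

 The next two propositions prove the converse.

\begin{prop} \label{ext-vanishing-prop}
 If $\Phi$ is an equivalence, then\/ $\Ext^1_\sG(U,L)=0$ for every
directed colimit $L=\varinjlim_\gamma J_\gamma$ of injective objects
of\/~$\sG$.
\end{prop}

\begin{proof}
 Let $\sK\subset\Dco(\sG)$ be the class of all objects $X$ such that
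$\Hom(\Phi(\fP^\bu),X)=0$ for all complexes of projective contramodules
$\fP^\bu$ concentrated in degrees~$\ge1$.
 It is closed under extensions and the shift~$[1]$, hence under cones.

 The key point is that $\sK$ is closed under coproducts.
 Indeed, every object of $\Dco(\sG)$ has the form $\Phi(\fQ^\bu)$.
 Any morphism of complexes $\fP^\bu\rarrow\fQ^\bu$ with $\fP^\bu$ as
above factors through the subcomplex $\sigma_{\ge1}\fQ^\bu$.
 So $\Phi(\fQ^\bu)\in\sK$ if and only if the inclusion
$\sigma_{\ge1}\fQ^\bu\rarrow\fQ^\bu$ is homotopic to zero.
 This condition is preserved by termwise coproducts.

 An injective object placed in degree~$0$ belongs to $\sK$, since
morphisms into it can be computed in $\Hot(\sG)$.
 Hence $\sK$ contains every bounded complex in degrees~$\le0$ whose terms
are coproducts of injectives.
 Taking the homotopy colimit of the truncations $\sigma_{\ge-n}$ removes
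the boundedness assumption.
 In particular, $\sK$ contains the bar complex $C^\bu$ of the diagram
$(J_\gamma)$, with
$C^{-n}=\bigoplus_{\gamma_0\le\dotsb\le\gamma_n}J_{\gamma_0}$.

 The cone of $C^\bu\rarrow L$ is a complex of exact functors.
 It is objectwise acyclic, because directed colimits of abelian groups
are exact.
 By Lemma~\ref{coderived-hom-lemma}(a), it is coacyclic; so $L\in\sK$.
 Using an injective resolution of $L$, we conclude that
$\Ext^1_\sG(U,L)=\Hom_{\Dco(\sG)}(\Phi(\R[-1]),L)=0$.
\end{proof}

 The object $L$ in the following proof is a filter product in the sense
of~\cite[Definition~2.1]{SS}.
 The idea of extracting a filtration from the vanishing of $\Ext^1$ into
such products comes from that paper.

\begin{prop} \label{necessity-prop}
 Assume that\/ $\Ext^1_\sG(U,L)=0$ for every directed colimit $L$ of
injective objects.
 Then\/ $\R$ has a cofinite lattice base.
\end{prop}

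\begin{proof}
 Let $O$ be the set of all open right ideals $\fI$ with
$\R/\fI\in\coh\R$.
 It is a lattice base, since $\R/(\fI\cap\fJ)$ is a finitely generated
submodule of $\R/\fI\oplus\R/\fJ$ with the quotient $\R/(\fI+\fJ)$.
 For $Y\subset O$, put $P_Y=\bigoplus_{\fI\in Y}U_\fI$ and
$U_Y=\sum_{\fI\in Y}U_\fI$.
 There is a short exact sequence
$$
 0\rarrow K\rarrow P_O\rarrow U\rarrow0.
$$

 We first construct finitely generated subobjects $C_\fI\subset K$, \
$\fI\in O$, such that
\begin{equation} \label{relations-bound}
 K\cap P_Y\subset C_Y:=\sum\nolimits_{\fI\in Y}C_\fI
 \qquad\text{for all $Y\subset O$}.
\end{equation}
 Let $J$ be an injective cogenerator of $\sG$, and put
$\Lambda=\Hom_\sG(K,J)$.
 For a finitely generated subobject $C\subset K$, let
$\Lambda(C)=\{f\in\Lambda\mid f|_C\ne0\}$.
 The subproducts $J^{\Lambda(C)}\subset J^\Lambda$ form a directed family
of injective objects; let $L$ be their union.
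 The evaluation morphism $K\rarrow J^\Lambda$ takes each $C$ into
$J^{\Lambda(C)}$, so it lands in~$L$.
 By assumption, it extends to a morphism $g\colon P_O\rarrow L$.
 As $U_\fI$ is finitely generated, we can choose $C_\fI$ with
$g(U_\fI)\subset J^{\Lambda(C_\fI)}$.

 Suppose that $f\in\Lambda$ vanishes on~$C_Y$.
 Then $f\notin\Lambda(C_\fI)$ for $\fI\in Y$, so the component
$g_f\colon P_O\rarrow J$ of $g$ vanishes on~$P_Y$.
 Since $g_f$ extends $f$, it follows that $f$ vanishes on $K\cap P_Y$.
 As $J$ is a cogenerator, this proves~\eqref{relations-bound}.

 Choose finite sets $\phi(\fI)\subset O$ with
$C_\fI\subset P_{\phi(\fI)}$.
 Call $Y\subset O$ \emph{saturated} if $\phi(\fI)\subset Y$ for all
$\fI\in Y$; then $C_Y\subset P_Y$.
 We claim that $U_{Y\cup F}/U_Y$ is finitely presentable when $Y$ is
saturated and $F\subset O$ is finite.
 By the modular law and~\eqref{relations-bound},
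$$
 P_{Y\cup F}\cap(P_Y+K)=P_Y+(K\cap P_{Y\cup F})\subset P_Y+C_F.
$$
 So the morphisms from $P_F$ to $P_O/(P_Y+K)=U/U_Y$ and to
$P_O/(P_Y+C_F)$ have the same kernel.
 The image of the first is $U_{Y\cup F}/U_Y$.
 The image of the second is a finitely generated subobject of
$P_{Y\cup G}/(P_Y+C_F)$, where $G=F\cup\bigcup_{\fI\in F}\phi(\fI)$.
 The latter object is a quotient of $P_{G\setminus Y}$ by a finitely
generated subobject, so it is finitely presentable.
 The claim follows by local coherence.

 Unions of saturated sets are saturated, and every element of $O$ lies
in a countable saturated set.
 So $O$ is the union of a continuous well-ordered chain of saturated
sets $Y_i$, starting with~$\varnothing$, with countable differences
$Y_{i+1}\setminus Y_i$.
 Order each difference in type~$\le\omega$ and concatenate these orders.
 We obtain an enumeration $O=\{\fI_\alpha\mid\alpha<\mu\}$ in which every
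proper initial segment has the form $Y\cup F$ with $Y$ saturated and $F$
finite.

 Let $Y\cup F$ be the segment preceding~$\fI_\alpha$.
 By the claim, applied to $F$ and to $F\cup\{\fI_\alpha\}$, the object
$$
 U_{\fI_\alpha}/(U_{\fI_\alpha}\cap U_{Y\cup F})\simeq
 U_{Y\cup F\cup\{\fI_\alpha\}}/U_{Y\cup F}
$$
is finitely presentable.
 Hence $U_{\fI_\alpha}\cap U_{Y\cup F}$ is finitely generated.
 By~\eqref{lattice-formulas}, it is the directed union of the objects
$U_{\fI_\alpha+\fI_H}$ over finite $H\subset\alpha$, so it equals one of
them.
 The corresponding ideal $\fI_\alpha+\fI_H$ is the least one.
 Thus condition~(3) of Lemma~\ref{hill-lemma} holds.
\end{proof}

\section{Compact Generation}

 We can now prove the main theorem.

\begin{thm} \label{main-theorem}
 Let\/ $\R$ be a complete, separated, right linear, topologically right
coherent topological ring.
 Then the following four conditions are equivalent:
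\begin{enumerate}
\item $\R$ has a cofinite lattice base;
\item there is a fully faithful triangulated functor\/
$\Xi\colon\Db(\coh\R)^\sop\rarrow\Dctr(\R\Contra)$ whose image is a set
of compact generators, together with
an isomorphism~\eqref{duality-formula} natural in\/
$\N^\bu\in\Db(\coh\R)$ and\/ $\fP^\bu\in\Hot(\R\Contra_\proj)$;
\item the functor $\Phi\colon\Dctr(\R\Contra)\rarrow\Dco(\Lex(\coh\R))$
is an equivalence;
\item the forgetful functor $U$ is fp-projective in\/ $\Lex(\coh\R)$.
\end{enumerate}
 When they hold, $\Xi$ is an anti-equivalence between\/ $\Db(\coh\R)$ and
the subcategory of all compact objects of\/ $\Dctr(\R\Contra)$,
and~\eqref{duality-formula} holds for all complexes of flat
contramodules.
\end{thm}

\begin{proof}
 (1)~$\Longleftrightarrow$~(3) Combine
Propositions~\ref{sufficiency-prop}, \ref{ext-vanishing-prop},
and~\ref{necessity-prop}.

 (1)~$\Longleftrightarrow$~(4) Use Corollary~\ref{U-projective-cor}(a)
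and Proposition~\ref{necessity-prop}; directed colimits of injective
objects are exact functors.

 (3)~$\Longrightarrow$~(2) Put $\Xi=\Phi^{-1}\circ h$, and apply
Theorem~\ref{stovicek-theorem} and~\eqref{Phi-formula}.

 (2)~$\Longrightarrow$~(3) We omit the bullets in the notation for
complexes.
 Formulas~\eqref{duality-formula} and~\eqref{Phi-formula} give a natural
isomorphism
$$
 \theta\colon\Hom(\Xi\N,\fP)\rarrow\Hom(h_\N,\Phi\fP).
$$
 Put $\eta_\N=\theta(\mathrm{id})\colon h_\N\rarrow\Phi\Xi\N$.
 By naturality, $\theta(f)=\Phi(f)\eta_\N$ for
$f\colon\Xi\N\rarrow\fP$, and $\theta(\Xi g)=\eta_\N h_g$ for
$g\colon\N\rarrow\M$ in $\Db(\coh\R)$.
 As $\Xi$ and $h$ are fully faithful, the second equation shows that
$\Hom(h_\M,\eta_\N)$ is bijective for all~$\M$.
 So $\eta_\N$ is an isomorphism by Theorem~\ref{stovicek-theorem}.
 The first equation now shows that $\Phi$ is bijective on the groups
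$\Hom(\Xi\N,\fP)$.
 Since the objects $\Xi\N$ are compact generators and $\Phi$ preserves
coproducts, $\Phi$ is fully faithful.
 Its essential image is triangulated, closed under coproducts, and
contains all the~$h_\N$.
 So $\Phi$ is an equivalence.

 By the Yoneda lemma, \eqref{duality-formula} determines $\Xi$ up to
isomorphism.
 Hence $\Xi\simeq\Phi^{-1}\circ h$, and the description of compact
objects follows from Theorem~\ref{stovicek-theorem}.
 Finally, a complex of flat contramodules $\fF^\bu$ receives a morphism
$\fP^\bu\rarrow\fF^\bu$ with a contraacyclic cone from a complex of
projectives.
 This morphism induces isomorphisms on both sides
of~\eqref{duality-formula}, by Theorem~\ref{periodicity-theorem}(a) and
Proposition~\ref{flat-contramodules-prop}(c).
\end{proof}

\begin{rem}
 For a countable base, our $\Xi$ agrees with the functor of~\cite{PS},
since both satisfy~\eqref{duality-formula}.
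 So the implication (1)~$\Longrightarrow$~(2), whose proof does not use
the main results of~\cite{PS}, contains~\cite[Theorem~11.2]{PS}.
 The case $A=k$ of Example~\ref{lattice-base-examples}(c) was also
known: it follows from the equivalence between projective contramodules
and injective comodules over a coalgebra~\cite[Section~1.2]{Prev} and
from Krause's theorem~\cite[Proposition~2.3]{Kra}.
\end{rem}

\section{Counterexamples with a Base of Cardinality $\aleph_1$}

 The topology in the first example is taken
from~\cite[Remark~6.3]{Pcoun}, where it is used to disprove
a contramodule Nakayama lemma.

\begin{ex} \label{periodicity-counterex}
 Let $k$ be a field, and let $R$ be the polynomial ring in $\aleph_1$
variables over $k[\epsilon]/(\epsilon^2)$.
 Let $S$ be the set of monomials in these variables, and let $\R$ be
the ring $R$ with the base of open ideals $sR$, \ $s\in S$.
 The ring $R$ is coherent and these ideals are principal, so $\R$ is
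topologically coherent.
 Given countably many nonzero polynomials, there is a variable dividing
none of them.
 Therefore, zero-convergent families in $\R$ have finite support.
 An element of $\varprojlim_sR/sR$ is a series whose terms form such
a family, so $\R$ is complete.
 Thus $\R$-contramodules are just $R$-modules, and $\ocn=\otimes_R$.

 Consider the acyclic complex of flat $R$-modules
$$
 F^\bu=(\dotsb\overset\epsilon\rarrow S^{-1}R\overset\epsilon\rarrow
 S^{-1}R\overset\epsilon\rarrow\dotsb).
$$
 By~\cite[Proposition~8.1 and Theorem~8.6]{Neem}, there is a complex of
projective $R$-modules $P^\bu$ with a morphism to $F^\bu$ that is
a quasi-isomorphism after tensoring with any $R$-module.
 So $P^\bu$ is acyclic.
 For a discrete module $\N$ we have $\N\otimes_RF^\bu=0$, so
$\N\otimes_RP^\bu$ is acyclic.
 As in the proof of Proposition~\ref{flat-contramodules-prop}(c), it
follows that the cocycles of $P^\bu$ are flat $\R$-contramodules.
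 But $P^\bu$ is not contractible, since $(R/\epsilon R)\otimes_RF^\bu$ is
not acyclic.
 Thus periodicity fails over~$\R$.

 The nonzero object $P^\bu$ also shows that condition~(2) of
Theorem~\ref{main-theorem} fails.
 Nevertheless, $\Dctr(\R\Contra)$ is compactly generated, by Neeman's
theorem for the coherent ring~$R$.
 So condition~(2) cannot be replaced by compact generation alone.
\end{ex}

 Our last result shows that compact generation itself can fail.
 Like Neeman's noncoherent example~\cite[Example~7.16]{Neem}, the ring
is a square-zero extension.
 To make it topologically coherent we use the following lemma, modeled
on Specker's theorem~\cite{Spe} that $\mathbb Z^{(\omega)}$ is
reflexive.
 Let $k$ be a field of cardinality~$\aleph_1$, let $A=k[t]$, and let $V$
be the free $A$-module with a basis $e_0$, $e_1$,~\dots

\begin{lem} \label{specker-lemma}
 There is a complete, separated topology on $V$ with a base of\/
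$\aleph_1$ open submodules, such that the quotients by these submodules
are finitely generated and every zero-convergent family in $V$ has
finite support.
\end{lem}

\begin{proof}
 For $\alpha\in k$ and $m\ge0$, define
$\ell_{\alpha,m}\colon V\rarrow A$ by
$$
 \ell_{\alpha,m}\Bigl(\sum\nolimits_na_ne_n\Bigr)=
 \sum\nolimits_{n\ge m}a_n(\alpha t)^{n-m}.
$$
 The maps $\ell_{0,m}$ are the coordinates.
 So we obtain an embedding of $V$ into the product $A^{k\times\omega}$
of discrete modules; give $V$ the induced topology.
 The quotients by the basic open submodules embed into finite powers of
$A$, so they are finitely generated.

 For $v\ne0$, there are only finitely many $\alpha$ with
$\ell_{\alpha,0}(v)=0$.
 Given countably many nonzero elements of $V$, we can thus find
an $\alpha$ such that none of them lies in $\ker\ell_{\alpha,0}$.
 Hence zero-convergent families have finite support.

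 To prove completeness, let $(c_{\alpha,m})$ be a point of the closure of
$V$ in $A^{k\times\omega}$, and put $a_m=c_{0,m}$.
 The relations $c_{\alpha,m}=a_m+\alpha t\,c_{\alpha,m+1}$ hold on $V$,
hence on its closure.
 They imply that
$$
 c_{\alpha,m}=\sum\nolimits_{n\ge m}a_n(\alpha t)^{n-m}
 \quad\text{in $k[[t]]$}.
$$
 So it suffices to show that almost all $a_n$ vanish.
 Write $\sum_na_nz^nt^n=\sum_ip_i(z)t^i$ in $k[z][[t]]$.
 If infinitely many $a_n$ are nonzero, then so are infinitely many of
the polynomials~$p_i$.
 Choose $\alpha\in k$ that is not a root of any nonzero~$p_i$.
 Then $c_{\alpha,0}=\sum_ip_i(\alpha)t^i$ is not a polynomial,
a contradiction.
\end{proof}

\begin{thm} \label{no-compacts-theorem}
 There is a complete, separated commutative topological ring\/
$\R\ne0$ with a base of\/ $\aleph_1$ open ideals such that all its
discrete quotient rings are Noetherian, and\/ $\Dctr(\R\Contra)$ has no
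nonzero compact objects.
 In particular, $\R$ is topologically coherent, but\/ $\Dctr(\R\Contra)$
is not compactly generated.
\end{thm}

\begin{proof}
 Let $\fM=\prod_{j\in\omega}V$ with the product topology.
 Put $\R=A\oplus\fM$, where $\fM$ is an open ideal with $\fM^2=0$.
 By Lemma~\ref{specker-lemma}, $\R$ is complete and separated, has
a base of $\aleph_1$ open ideals, and its discrete quotient rings are
finitely generated $A$-modules.
 So $\Discr\R$ is locally Noetherian.
 By the same lemma,
$$
 \R[[X]]=A[X]\oplus\fM[[X]],\qquad
 \fM[[X]]=\prod\nolimits_{j\in\omega}V[X].
$$
 Let $c_{j,n}\colon\R[[X]]\rarrow A[X]$ be the coefficient of $e_n$ in
the $j$-th factor.
 A morphism $f\colon\R[[X]]\rarrow\R[[X']]$ is a matrix with
zero-convergent rows; let $\bar f\colon A[X]\rarrow A[X']$ be its
reduction modulo~$\fM$.
 Since $\fM^2=0$, we have
\begin{equation} \label{coefficient-formula}
 c_{j,n}(f(w))=\bar f(c_{j,n}(w))
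\end{equation}
whenever $w\in\fM[[X]]$ or the entries of $f$ lie in~$A$.

 Let $(\fP^\bu,d)$ be a noncontractible complex of projective
contramodules; we show that it is not compact.
 Adding a contractible complex (by the Eilenberg swindle), we may assume
that $\fP^i=\R[[X^i]]$ for all~$i$.

 The reduced complex $(A[X^\bu],\bar d)$ is not acyclic.
 Otherwise it would be contractible, as $A$ is a principal ideal domain.
 Lifting a contracting homotopy to $\fP^\bu$, we would find
a null-homotopic endomorphism $1+\nu$ of $\fP^\bu$, with $\nu$ having
entries in~$\fM$.
 As $\nu^2=0$, this is an automorphism, and $\fP^\bu$ would be
contractible.

 Choose $x\in A[X^i]\subset\fP^i$ that is a cocycle but not a coboundary
for~$\bar d$.
 Then $dx\in\fM[[X^{i+1}]]$.
 For every $j$, the $j$-th component of $dx$ involves only finitely many
of the~$e_n$; choose $n_j$ with $c_{j,n_j}(dx)=0$.
 Let $m_j\in\fM$ be the element $e_{n_j}$ placed in the $j$-th factor.
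 The sequence $(m_j)$ converges to zero.

 Let $\fQ^\bu$ be the complex with the same terms as $\fP^\bu$ and with
the differential $d_0$ given by the matrices of~$\bar d$.
 As $m_j(d-d_0)=0$, multiplication by $m_j$ is a morphism of complexes
$\fP^\bu\rarrow\fQ^\bu$.
 Since $m_j\to0$, these morphisms are the components of a morphism
$$
 \fP^\bu\rarrow\coprod\nolimits_{j\in\omega}\fQ^\bu=
 \R[[\omega\times X^\bu]]\,\subset\,\prod\nolimits_{j\in\omega}\fQ^\bu,
$$
taking a generator $y$ to $\sum_jm_j\cdot(j,y)$.
 If $\fP^\bu$ were compact, almost all the components would be homotopic
to zero.
 So $m_jx=d_0(sx)+s(dx)$ for some $j$ and some homotopy~$s$.
 Applying $c=c_{j,n_j}$ and using~\eqref{coefficient-formula}, we obtain
$$
 x=\bar d(c(sx))+\bar s(c(dx))=\bar d(c(sx)),
$$
contrary to the choice of~$x$.

 Finally, the contramodule $\R$ is a nonzero object of
$\Dctr(\R\Contra)$, so this category is not compactly generated.
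\end{proof}

\begin{thebibliography}{99}

\bibitem{BHP}
S.~Bazzoni, M.~Hrbek, L.~Positselski.
Fp-projective periodicity.
\textit{J.\ Pure Appl.\ Algebra} \textbf{228}, 2024.
\texttt{arXiv:2212.02300}

\bibitem{BG}
D.~J.~Benson, K.~R.~Goodearl.
Periodic flat modules, and flat modules for finite groups.
\textit{Pacific J.\ Math.} \textbf{196}, 2000.

\bibitem{BN}
M.~B\"okstedt, A.~Neeman.
Homotopy limits in triangulated categories.
\textit{Compositio Math.} \textbf{86}, 1993.

\bibitem{GT}
R.~G\"obel, J.~Trlifaj.
\textit{Approximations and endomorphism algebras of modules.}
Second edition, De Gruyter, 2012.

\bibitem{Jor}
P.~J\o rgensen.
The homotopy category of complexes of projective modules.
\textit{Adv.\ Math.} \textbf{193}, 2005.

\bibitem{Kra}
H.~Krause.
The stable derived category of a Noetherian scheme.
\textit{Compositio Math.} \textbf{141}, 2005.

\bibitem{Kbook}
H.~Krause.
\textit{Homological theory of representations.}
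Cambridge University Press, 2022.

\bibitem{Neem0}
A.~Neeman.
The Grothendieck duality theorem via Bousfield's techniques and Brown
representability.
\textit{J.\ Amer.\ Math.\ Soc.} \textbf{9}, 1996.

\bibitem{Neem}
A.~Neeman.
The homotopy category of flat modules, and Grothendieck duality.
\textit{Invent.\ Math.} \textbf{174}, 2008.

\bibitem{Pcoun}
L.~Positselski.
Flat ring epimorphisms of countable type.
\textit{Glasgow Math.\ J.} \textbf{62}, 2020.
\texttt{arXiv:1808.00937}

\bibitem{Prev}
L.~Positselski.
Contramodules.
\textit{Confluentes Math.} \textbf{13}, 2021.
\texttt{arXiv:1503.00991}

\bibitem{Pflcc}
L.~Positselski.
Flat comodules and contramodules as directed colimits, and cotorsion
periodicity.
\texttt{arXiv:2306.02734}

\bibitem{Pbc}
L.~Positselski.
A contramodule generalization of Neeman's flat and projective module
theorem.
\texttt{arXiv:2408.10928}

\bibitem{PR}
L.~Positselski, J.~Rosick\'y.
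Covers, envelopes, and cotorsion theories in locally presentable abelian
categories and contramodule categories.
\textit{J.\ Algebra} \textbf{483}, 2017.

\bibitem{PS4}
L.~Positselski, J.~\v S\v tov\'\i\v cek.
Derived, coderived, and contraderived categories of locally presentable
abelian categories.
\textit{J.\ Pure Appl.\ Algebra} \textbf{226}, 2022.
\texttt{arXiv:2101.10797}

\bibitem{PS5}
L.~Positselski, J.~\v S\v tov\'\i\v cek.
Coderived and contraderived categories of locally presentable abelian
DG-categories.
\textit{Math.\ Z.} \textbf{308}, 2024.

\bibitem{PS}
L.~Positselski, J.~\v S\v tov\'\i\v cek.
Compact generators of the contraderived category of contramodules.
\texttt{arXiv:2412.20494}

\bibitem{Roo}
J.-E.~Roos.
Locally Noetherian categories and generalized strictly linearly compact
rings. Applications.
\textit{Lecture Notes in Math.} \textbf{92}, Springer, 1969.

\bibitem{SS}
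J.~\v Saroch, J.~\v S\v tov\'\i\v cek.
The countable Telescope Conjecture for module categories.
\textit{Adv.\ Math.} \textbf{219}, 2008.
\texttt{arXiv:0801.3936}

\bibitem{Spe}
E.~Specker.
Additive Gruppen von Folgen ganzer Zahlen.
\textit{Portugaliae Math.} \textbf{9}, 1950.

\bibitem{Sto}
J.~\v S\v tov\'\i\v cek.
On purity and applications to coderived and singularity categories.
\texttt{arXiv:1412.1615}

\end{thebibliography}

\end{document}
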